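\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\HS{HS}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\Ho{H}
\DeclareMathOperator\hh{h}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\length{length}
\DeclareMathOperator\dlog{dlog}
\DeclareMathOperator\BAR{Bar}
\newcommand\kk{\mathbf{k}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Aff{\mathbb{A}}
\newcommand\RR{\mathbf{R}}
\newcommand\DD{\mathbf{D}}
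\newcommand\FF{\mathbf{F}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\pp{\mathfrak{p}}
\newcommand\bb{\mathfrak{b}}
\newcommand\sF{\mathsf{F}}
\newcommand\sV{\mathsf{V}}
\newcommand\sH{\mathsf{H}}

\title{Hochschild cohomology of Hilbert schemes of points on surfaces\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hochschild--Serre cohomology, and in particular the Hochschild cohomology, of the Hilbert scheme of $n$ points on any smooth projective surface in characteristic $p>0$, for all $n$ and $p$. The characteristic zero formula of Belmans, Fu and Krug persists for $n<p$ and can fail for $n=p$. The correction is an explicit product, built from de Rham--Witt cohomology of the surface twisted by powers of the canonical bundle.

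We obtain it by describing the derived direct images of all sheaves of differential forms under the Hilbert--Chow morphism. This also gives all twisted Hodge numbers of the Hilbert schemes, and shows that their Hochschild--Kostant--Rosenberg spectral sequences always degenerate.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Hochschild cohomology of Hilbert schemes in positive characteristic}
Let $S$ be a smooth projective surface over a field $\kk$. Many invariants of the Hilbert schemes $\Hilb^nS$ can be read off from $S$. The model is singular cohomology, which for all $n$ together is a symmetric algebra on copies of the cohomology of $S$ \cite{GS,Gr,Na}. Belmans, Fu and Krug found the corresponding statement for the Hochschild--Serre cohomology
\[
  \HS_k(X)=\operatorname{Ext}^*_{X\times X}\bigl(\Delta_*\cO_X,\Delta_*\omega_X^{\otimes k}[k\dim X]\bigr),\qquad k\in\ZZ,
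\]
which is Hochschild cohomology for $k=0$ and Hochschild homology for $k=1$. Their main result \cite[Theorem~A]{BFK} says that in characteristic zero
\begin{equation}\label{eq:bfk}
  \bigoplus_{n\ge0}\HS_k(\Hilb^nS)\,t^n\cong\Sym^\bullet\Bigl(\bigoplus_{i\ge1}\HS_{1+(k-1)i}(S)\,t^i\Bigr).
\end{equation}
Their proof goes through the stack $[S^n/\mathfrak S_n]$ and uses that taking invariants is exact. A second proof, by Fu \cite{Fu}, uses Hodge modules. Neither is available in characteristic $p\le n$.

We remove the hypothesis on the characteristic. The answer involves new invariants of $S$. Let $\kk$ be perfect of characteristic $p>0$, and let $W=W(\kk)$. For $L\in\operatorname{Pic}S$ and $i=rp^m$ with $p\nmid r$, put
\[
  \cD_i(L)=W_{m+1}\Omega^1_S\otimes_{W_{m+1}\cO_S}[L^{\otimes r}].
\]
Here $W_\bullet\Omega_S^\bullet$ is the de Rham--Witt complex \cite{Il2}, and $[-]$ is the Teichm\"uller lift of a line bundle. With the convention that $\cD_{i/p}=0$ if $p\nmid i$, define
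\begin{equation}\label{eq:e}
\begin{aligned}
  e_i^q(L)&=\length_W\Ho^q(S,\cD_i(L))-\length_W\Ho^q(S,\cD_{i/p}(L)),\\
  \delta_i^q(L)&=e_i^q(L)-\hh^q(S,\Omega^1_S\otimes L^{\otimes i}).
\end{aligned}
\end{equation}
Thus $\delta_i^q=0$ unless $p\mid i$. These numbers are unchanged by extensions of perfect fields. Over an imperfect field we compute them on the algebraic closure.

\begin{alphatheorem}\label{thm:A}
Let $S$ be a smooth projective surface over a field of characteristic $p>0$, and let $k\in\ZZ$. Let $\mathbb E_k(s,t)$ be the generating series of the right-hand side of \eqref{eq:bfk}, with $s$ recording the cohomological degree. Then
\[
  \sum_{n,j}\dim\HS_k^j(\Hilb^nS)\,s^jt^n
  =\mathbb E_k(s,t)\prod_{\substack{i\ge1\\ p\mid i}}\ \prod_{q=0}^2
  \Bigl(1+(-1)^qs^{\,q-1-2(k-1)i}\,t^i\Bigr)^{(-1)^q\delta_i^q(\omega_S^{\otimes k-1})}.
\]
\end{alphatheorem}

Here $\Sym^\bullet$ is polynomial on even classes and exterior on odd classes, also when $p=2$. Like \eqref{eq:bfk}, the theorem concerns graded vector spaces, and we do not compute the Yoneda product.

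\begin{alphacorollary}\label{cor:B}
Let $S$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:bfk} holds for $n<p$. For $k=0$ it holds for all $n$ in cohomological degrees at most $2p-2$. Both bounds are sharp for every $p$.
\item[(ii)] If $S$ is geometrically connected and $n\ge2$, then
\[
  \hh^1(\Hilb^nS,\mathrm T_{\Hilb^nS})=\hh^1(S,\mathrm T_S)+\hh^0(S,\mathrm T_S)\hh^1(S,\cO_S)+\hh^0(S,\omega_S^\vee).
\]
\end{enumerate}
\end{alphacorollary}

Part (ii) extends \cite[Corollary~B]{BFK} to all fields.

\subsection{Twisted Hodge numbers and the Hochschild--Kostant--Rosenberg decomposition}
A line bundle $L$ on $S$ induces a line bundle $L^{(n)}$ on the symmetric power $S^{(n)}$. Let $L_n$ be its pullback under the Hilbert--Chow morphism $\pi\colon\Hilb^nS\to S^{(n)}$. Theorem~\ref{thm:A} follows from two finer statements.

\begin{alphatheorem}\label{thm:C}
Let $S$ be as in Theorem~\ref{thm:A} and $L\in\operatorname{Pic}S$. Put $e_i^{1,q}=e_i^q(L)$, and $e_i^{a,q}=\hh^q(S,\Omega_S^a\otimes L^{\otimes i})$ for $a=0,2$. Then
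\[
  \sum_{n,a,q}\hh^q(\Hilb^nS,\Omega^a\otimes L_n)\,x^ay^qt^n
  =\prod_{i\ge1}\prod_{a,q=0}^2\Bigl(1-(-1)^{a+q}x^{a+i-1}y^{q+i-1}t^i\Bigr)^{-(-1)^{a+q}e_i^{a,q}}.
\]
\end{alphatheorem}

\begin{alphatheorem}\label{thm:D}
For all such $S$ and $L$ and all $n$, the Hochschild--Kostant--Rosenberg spectral sequence
\[
  \Ho^q(\Hilb^nS,\Omega^a\otimes L_n)\Longrightarrow\HH_{q-a}(\Hilb^nS,L_n)
\]
degenerates.
\end{alphatheorem}

In characteristic zero, with $e_i^{1,q}=\hh^q(S,\Omega^1_S\otimes L^{\otimes i})$, the formula of Theorem~\ref{thm:C} is due to G\"ottsche and Soergel \cite{GS} for $L=\cO_S$. For general $L$ it was conjectured in \cite{BFK} and proved by Fu \cite{Fu}. In characteristic $p>n$, the cohomology of the structure sheaf is computed for K3 surfaces in \cite{Zo}. Supersingular Enriques surfaces in characteristic $2$ are considered in \cite{Sr}; see Remark~\ref{rem:enriques}. The spectral sequence of Theorem~\ref{thm:D} degenerates for smooth proper varieties of dimension at most $p$ \cite{AV}, but not for all smooth projective varieties \cite{ABM}.

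\subsection{Direct images of differential forms}
Both theorems rest on Theorem~\ref{thm:local}, which identifies $\RR\pi_*\Omega^\bullet_{\Hilb^nS}$ with an explicit complex on $S^{(n)}$. Functions and $2$-forms on $S$ contribute divided powers. The $1$-forms contribute the bar construction of the Hopf algebra whose Dieudonn\'e module is $W_\bullet\Omega^1_S$.

We lift $S$ locally to $W$; no global lift is needed. After inverting $p$, the identification is given by the correspondences of de Cataldo and Migliorini \cite{dCM}. We show that it is integral by testing it on cohomology with supports along a line in $\Aff^2$, where it becomes an equality of two lattices in a Fock space.

Several ideas are borrowed. We prove the equality of lattices by constructing integral classes and checking unimodularity, as Qin and Wang \cite{QW} do in singular cohomology. The classes come from the curve classes of Grojnowski and Nakajima \cite{Gr,Na}. The use of supports along a line, and of two colliding lines, is modelled on the weight functors and the fusion product of Mirkovi\'c and Vilonen \cite{MV}. The support conditions are those familiar from perverse coherent sheaves \cite{AB}. A topological precedent for the correction terms is Totaro's observation \cite{To} that the mod $2$ Betti numbers of a Hilbert square depend on the Bockstein.

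\paragraph{Examples}
In Section~\ref{sec:examples} we show that \eqref{eq:bfk} holds for $\mathbb P^2$ in every characteristic. For the Hirzebruch surface $\mathbb F_p$ in odd characteristic $p$, it overestimates $\HH^*(\Hilb^p\mathbb F_p)$. For a supersingular K3 surface of Artin invariant $1$, it underestimates $\HH^*(\Hilb^pS)$.

\paragraph{Conventions}
After extending scalars, we assume that $\kk$ is algebraically closed and uncountable. A subscript $\QQ$ means that $p$ is inverted. The number of points is called the \emph{weight}. Signs follow the sum of the form degree and the cohomological degree. Hochschild homology is graded cohomologically, as in \cite{BFK}. For a flat module $N$, we write $\Gamma(N)=\bigoplus_b(N^{\otimes b})^{\mathfrak S_b}$ for its divided power algebra.

\section{Differential forms and the Hilbert--Chow morphism}\label{sec:prelim}
In this section $X$ is a smooth quasi-projective scheme of relative dimension $2$ over $\kk$, over $W$, or over a field of characteristic zero. It need not be connected. All differential forms are relative to the base. We put
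\[
  \cK_n=\bigoplus_a\cK_n^a,\qquad\cK_n^a=\RR\pi_*\Omega^a_{\Hilb^nX}.
\]

\subsection{Symmetric powers}
If $X=\Spec A$, then $X^{(n)}=\Spec\Gamma^nA$, and $\Gamma^nA$ is spanned by the elements $f^{\otimes n}$. Symmetric powers of $X$ commute with base change. For complexes $G$ on $X^{(b)}$ and $G'$ on $X^{(n-b)}$, let $G*G'$ be the direct image of $G\boxtimes G'$ under the addition map, which is finite. On affine schemes this is the tensor product over the base. We use two standard properties.

\begin{enumerate}
\item[(E)] Let $X\to X'$ be \'etale, and let $V\subset X^{(n)}$ be the open set of cycles on whose geometric support this map is injective. Then $V\to X'^{(n)}$ is \'etale. Over $V$, the map $\pi$ and the maps $\prod X^{(b_j)}\to X^{(n)}$, $(z_j)\mapsto\sum i_jz_j$, are pulled back from those for $X'$.
\item[(F)] If $X=X_1\sqcup X_2$, then $X^{(n)}=\bigsqcup_bX_1^{(b)}\times X_2^{(n-b)}$, and likewise for the Hilbert scheme.
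\end{enumerate}

A construction is \emph{local} if it commutes with the pullbacks in (E) and becomes an external product in (F). For example, $\cK_n$ is local. Applying (E) to $X\sqcup X\to X$ shows that, near a sum of two disjoint cycles, a local construction is \'etale locally an external product.

Any finite set of $\kk$-points of $X$ has an affine neighbourhood with an \'etale map to $\Aff^2$ that is injective on the set. So local statements can be checked on $\Aff^2$.

\subsection{Support conditions}
Let $Y_q\subset X^{(n)}$ be the closed set of cycles with at most $n-q$ distinct points. In any characteristic, the fibre of $\pi$ over a cycle with $\ell$ distinct points has dimension $n-\ell$; see \cite{Pr}. Hence $\pi^{-1}(Y_q)$ has codimension $q$ for $0\le q<n$. As the Hilbert scheme is regular, every closed set $Y$ satisfies
\begin{equation}\label{eq:depth}
  \operatorname{codim}\pi^{-1}(Y)\ge c\quad\Longrightarrow\quad\RR\Gamma_Y\cK_n\in\DD^{\ge c},
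\end{equation}
where $\RR\Gamma_Y$ is the sheaf version of local cohomology.

Call $G\in\DD^{\mathrm b}_{\mathrm{coh}}(X^{(n)})$ \emph{admissible} if $\cH^q(G)$ is supported on $Y_q$ for all $q$. The complex $\cK_n$ is admissible, by the fibre dimensions. Over a field, $*$ preserves admissibility.

\begin{lemma}\label{lem:ext}
If $G$ is admissible, then $\mathcal Ext^j(G,\cK_n)=0$ for $j<0$. In particular, morphisms $G\to\cK_n$ form a coherent sheaf. Over $W$ this sheaf has no $p$-torsion, and a morphism whose reduction modulo $p$ vanishes is divisible by $p$.
\end{lemma}
\begin{proof}
Morphisms from $\cH^q(G)[-q]$ to shifts of $\cK_n$ factor through shifts of $\RR\Gamma_{Y_q}\cK_n\in\DD^{\ge q}$. This gives the vanishing. It applies equally to $\cK_n\otimes^{\mathbf L}_W\kk$, so the last assertions follow from the long exact sequence for multiplication by $p$.
\end{proof}

For a curve $C\subset X$, let $Y_C\subset X^{(n)}$ be the set of cycles supported on $C$.

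\begin{lemma}\label{lem:artin}
Let $X$ be affine and let $C$ be a principal divisor, flat over the base.
\begin{enumerate}
\item[(i)] A coherent sheaf supported on $Y_q$ has $\Ho^j_{Y_C}=0$ for $j>n-q$. Hence $\Ho^{j}_{Y_C}(G)=0$ for $j>n$ if $G$ is admissible.
\item[(ii)] The set $\pi^{-1}(Y_C)$ has codimension $n$. The cohomology $\Ho^*_{Y_C}(\cK_n)$ is concentrated in degree $n$ and is flat over the base.
\end{enumerate}
\end{lemma}
\begin{proof}
The cohomological dimension of a finite module with respect to an ideal can only decrease when its support shrinks \cite[Theorem~2.2]{DNT}. The set $Y_q$ is covered by the images of finite maps $X^\ell\to X^{(n)}$ with $\ell\le n-q$. The preimage of $Y_C$ in $X^\ell$ is $C^\ell$, which is cut out by $\ell$ equations. This proves (i).

Over the cycles with $\ell$ distinct points, $\pi^{-1}(Y_C)$ has relative dimension $\ell+(n-\ell)$. Now use (i) and \eqref{eq:depth}. Flatness over $W$ follows from \eqref{eq:depth} on the special fibre.
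\end{proof}

\subsection{Characteristic zero}
Let $X=\Spec A$ be defined over a field of characteristic zero. Let $\cF$ be the free graded-commutative algebra on symbols $\pp_i(\alpha)$, for $i\ge1$, which are linear in $\alpha\in\Omega^a_A$. The symbol $\pp_i(\alpha)$ has weight $i$, form degree $a+i-1$ and cohomological degree $i-1$. The weight $n$ part $\cF_n$ is a complex on $X^{(n)}$ with zero differential, on which $f^{\otimes n}$ acts by $\pp_i(\alpha)\mapsto\pp_i(f^i\alpha)$.

For a partition $\lambda$ of $n$ with $\ell$ parts, consider the variety
\[
  Z_\lambda=\bigl\{(x_1,\dots,x_\ell,\xi)\in X^\ell\times\Hilb^nX:\pi(\xi)=\textstyle\sum\lambda_jx_j\bigr\}
\]
of dimension $n+\ell$. Pull forms back from $X^\ell$ to a resolution of $Z_\lambda$, apply the Gysin map to $\Hilb^nX$, and multiply by $(-1)^{n-\ell}$. This does not depend on the resolution. It defines a morphism
\[
  \theta\colon\cF_n\to\cK_n
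\]
in the derived category, where $\prod_j\pp_{\lambda_j}(\alpha_j)$ corresponds to $\alpha_1\boxtimes\dots\boxtimes\alpha_\ell$. This construction is local.

For a curve $C$, put $\FF_C=\bigoplus_n\Ho^n_{Y_C}(\cF_n)$. By the K\"unneth formula, it is the free graded-commutative algebra on the $\pp_i(\alpha)$ with $\alpha\in\Ho^1_C(X,\Omega^\bullet)$. The next proposition restates known results in Hodge cohomology with supports.

\begin{proposition}\label{prop:zero}
The morphism $\theta$ is an isomorphism. Under the resulting identifications:
\begin{enumerate}
\item[(i)] If $C\cap C'$ is finite, cup product and trace give a pairing of $\FF_C$ with $\FF_{C'}$. On monomials it is the sum over all matchings of the factors, with Koszul signs, where
$\langle\pp_i(\alpha),\pp_i(\beta)\rangle=(-1)^{i-1}i\int\alpha\beta$
and generators of different weights are orthogonal.
\item[(ii)] If $C$ is smooth, then $\sum_n[\Hilb^nC]=\exp\bigl(\sum_i\pp_i([C])/i\bigr)$.
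\item[(iii)] Contraction with the vector field induced by a vector field $v$ on $X$ is the derivation $\pp_i(\alpha)\mapsto\pp_i(\iota_v\alpha)$ of $\FF_C$. For $h\in A$, multiplication by the form $\mathrm d\sum_jh(x_j)$ is the derivation $\pp_i(\alpha)\mapsto i\,\pp_i(\mathrm dh\wedge\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Chow correspondences act on Hodge cohomology with supports, compatibly with composition \cite{CR}. By \cite[\S5.1]{dCM}, which uses the intersection number of \cite{ES}, we have ${}^{\mathrm t}Z_\lambda\circ Z_\mu=0$ for $\lambda\ne\mu$. Moreover, ${}^{\mathrm t}Z_\lambda\circ Z_\lambda$ is $(-1)^{n-\ell}\prod\lambda_j$ times the sum of the permutations preserving $\lambda$. The resulting orthogonal projectors add up to the diagonal \cite[\S6]{dCM}. These are identities of cycles on fibre products over $X^{(n)}$. Hence $\theta$ is bijective on cohomology sheaves, and (i) follows from the projection formula.

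Part (ii) is the formula of Grojnowski and Nakajima. It amounts to ${}^{\mathrm t}Z_\lambda[\Hilb^nC]=[C^\ell]$ for all $\lambda$. The intersection is proper, and by locality its multiplicity can be computed for $\ell=1$ and $C=\{y=0\}\subset\Aff^2$. In the chart of ideals $(f(x),y-g(x))$, the conditions $f=(x-c)^n$ and $g=0$ are transversal.

The induced vector field on $X^\ell\times\Hilb^nX$ is tangent to $Z_\lambda$, so contraction with it kills the class of $Z_\lambda$. The function $\sum h(x_j)$ restricts to $\sum\lambda_jh(x_j)$ on $Z_\lambda$. These two facts give (iii).
\end{proof}

\section{Hopf algebras and de Rham--Witt forms}
\subsection{Dieudonn\'e modules}
In this section Hopf algebras are commutative, cocommutative, graded by weight without signs, and connected. Let $H$ be one over $\kk$, and let $i=rp^m$ with $p\nmid r$. Let $D_i(H)$ be the $W$-module of Witt vectors $\xi=(\xi_0,\dots,\xi_m)$, with $\xi_j\in H$ of weight $rp^j$, which the comultiplication sends to the Witt sum $\xi\otimes1+1\otimes\xi$. Truncation defines $\sV\colon D_{pi}\to D_i$, and $\xi\mapsto(0,\xi_0^p,\dots,\xi_m^p)$ defines $\sF\colon D_i\to D_{pi}$. We set $\sV=0$ on $D_r$.

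We use Schoeller's theorem \cite{Sc}; see also \cite{Go}. The functor $D$ is an equivalence of abelian categories onto the \emph{Dieudonn\'e modules}, that is, the systems $(D_i,\sF,\sV)$ with $\sF\sV=\sV\sF=p$. Its inverse $\sH$ takes sums to tensor products. The primitives of $H$ correspond to $\ker\sV$, and the indecomposables to $\operatorname{coker}\sF$. If each $D_i$ has finite length, then the generating series of $H$ is
\begin{equation}\label{eq:series}
  \prod_i\Bigl(\frac{1-t^{pi}}{1-t^i}\Bigr)^{\length D_i}.
\end{equation}
In this case $H$ is a polynomial algebra if $\sF$ is injective, and its graded dual is a polynomial algebra if $\sV$ is surjective.

Let $\BAR H$ be the reduced bar complex, with words of length $\ell$ in degree $-\ell$ and with the shuffle product.

\begin{proposition}\label{prop:hopf}
Let $N^\bullet$ be a cosimplicial Dieudonn\'e module. Suppose that its cohomology modules $M^q$ vanish for $q>2$ and have finite length in each weight. Suppose that $\sF$ is injective on $M^0$ and that $\sV$ is surjective on $M^2$. Then the cohomology of the total complex of $\BAR\sH(N^\bullet)$ is generated as an algebra in degrees $-1,0,1$. Its generating series is
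\[
  \prod_i\prod_{q=0}^2\bigl(1+(-1)^qs^{q-1}t^i\bigr)^{(-1)^q(\length M_i^q-\length M^q_{i/p})}.
\]
\end{proposition}
\begin{proof}
Consider double complexes $N$ of Dieudonn\'e modules, with a chain degree $b\in\{0,1\}$ and a cochain degree $c\ge0$. Apply the Dold--Kan construction in both directions, and then $\sH$. Let $h(N)$ be the cohomology of the normalised total complex. In each weight only finitely many chain degrees occur in this complex. By the Eilenberg--Zilber theorem, $h$ takes sums to tensor products, so $h(N)$ is a bialgebra. We must compute $h(N)$ when $N$ is the normalisation of $N^\bullet$, placed in chain degree $1$.

Let $0\to N'\to N\to N''\to0$ be exact. Filter $\sH(N)$ by the ideals generated by the parts of weight $\ge j$ of $\sH(N')$. This filtration is finite in each weight. A connected Hopf algebra is free over a Hopf subalgebra, so the associated graded Hopf algebra is $\sH(N')\otimes\sH(N'')$. We get a spectral sequence of bialgebras
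\begin{equation}\label{eq:ss}
  h(N')\otimes h(N'')\Longrightarrow h(N),
\end{equation}
in which $h(N')$ consists of permanent cycles.

If $N$ is contractible in one direction, then $h(N)=\kk$. An acyclic cochain complex is an increasing union of iterated extensions of contractible ones. So by \eqref{eq:ss}, $h$ is invariant under quasi-isomorphisms of cochain complexes.

Next, $h$ takes the same value on a module $M$ placed in bidegree $(1,c+1)$ as on $M$ placed in bidegree $(0,c)$. Indeed, place $M$ in the three bidegrees $(1,c+1)$, $(0,c+1)$ and $(0,c)$, with identity maps. This double complex surjects onto each of the two with contractible kernel.

The canonical filtration of our $N$ has quotients $M^q$ in bidegree $(1,q)$. We obtain the following values of $h$.
\begin{itemize}
\item For $M^0$ it is $\operatorname{Tor}^{\sH(M^0)}(\kk,\kk)$, the exterior algebra on $\operatorname{coker}\sF$ placed in degree $-1$.
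\item For $M^1$ it is $\sH(M^1)$, in degree $0$.
\item For $M^2$ it is the cohomology of the cobar complex of $\sH(M^2)$. This is the exterior algebra on $\ker\sV$ placed in degree $1$, and these generators are primitive.
\end{itemize}
The spectral sequence combining $M^0$ and $M^1$ degenerates, since it has no terms of degree $1$. Now add $M^2$. A first nonzero differential would send some generator of degree $1$ to a nonzero primitive element of degree $2$. There is none, since the primitives of a tensor product of connected bialgebras are the sums of primitives of the factors. So this spectral sequence also degenerates, and \eqref{eq:series} gives the result.
\end{proof}

\subsection{An integral Hopf algebra}
Let $A$ be a smooth $W$-algebra of relative dimension $2$. We use the relative de Rham--Witt forms $W_{m+1}\Omega^1_{A/W}$ of Langer and Zink \cite{LZ}; see also \cite[\S10]{BMS}. They are sums of forms $a\,\mathrm db$ with $a,b\in W_{m+1}(A)$, and they commute with \'etale base change. A form $\omega$ has ghost components $\omega^{(0)},\dots,\omega^{(m)}\in\Omega^1_A$, where $(a\,\mathrm db)^{(j)}=a^{(j)}p^{-j}\mathrm db^{(j)}$.

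Consider the commutative $W_\QQ$-algebra freely generated by symbols $\bb_i(\alpha)$ of weight $i\ge1$, which are linear in $\alpha\in\Omega^1_{A,\QQ}$. We declare these symbols primitive. For $p\nmid r$ and $\omega\in W_{m+1}\Omega^1_{A/W}$, let $\xi_r(\omega)$ be the Witt vector with ghost components
\[
  \bb_{r}(\omega^{(0)}),\ \bb_{rp}(\omega^{(1)}),\ \dots,\ \bb_{rp^m}(\omega^{(m)}).
\]
Let $B(A)$ be the $W$-subalgebra generated by the components of all $\xi_r(\omega)$. It is a flat Hopf algebra, and it contains $\bb_i(\alpha)$ for all $\alpha\in\Omega^1_A$. Its weight $n$ part $B_n(A)$ is a $\Gamma^nA$-module. Here $f^{\otimes n}$ acts by $\bb_i(\alpha)\mapsto\bb_i(f^i\alpha)$, that is, by $\xi_r(\omega)\mapsto\xi_r([f^r]\omega)$.

We first describe $B(P)$, where $P$ is $W[x,y]$ with some of the variables inverted. Write $\chi^w=x^{w_1}y^{w_2}$, and identify $v\in\QQ^2$ with $v_1\dlog x+v_2\dlog y$. For $\kappa\in\QQ^2$ with denominator $i$, put
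\[
  N_\kappa=\ZZ^2+\ZZ\kappa,\qquad N_\kappa(P)=\{v\in N_\kappa:\chi^{i\kappa}v\in\Omega^1_{P,\QQ}\}.
\]
The description by basic Witt differentials \cite[Theorem~2.8 and Proposition~2.17]{LZ} reads
\begin{equation}\label{eq:lz}
  W_{m+1}\Omega^1_{P/W}=\bigoplus_{\kappa\in p^{-m}\ZZ^2}N_\kappa(P)\otimes W_{m+1-u}(W),
\end{equation}
where $p^u$ is the denominator of $\kappa$. The $j$th ghost component of $v\otimes c$ is $p^uc^{(j-u)}\chi^{p^j\kappa}v$ for $j\ge u$, and $0$ for $j<u$. The same decomposition holds over $\kk$, compatibly with reduction.

Consequently $\xi_r(v\otimes c)=V^u(c\,\eta)$, where $\eta$ has ghost components $\bb_{rp^j}(\chi^{p^j\kappa}v)$ for $j\ge u$. Let $\Lambda$ be the ring of symmetric functions over $W$, with power sums $\mathsf p_j$. It is generated by the coefficients of $\exp(\sum\mathsf p_jt^j/j)$. It is also the polynomial ring on the components of the Witt vectors with ghost components $(\mathsf p_{r},\mathsf p_{rp},\dots)$, for $p\nmid r$. Grouping the vectors $\eta$ according to $\kappa/r$, we find
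\begin{equation}\label{eq:BP}
  B(P)=\bigotimes_{\kappa\in\QQ^2}\ \bigotimes_{v}\Lambda,\qquad\mathsf p_j=\bb_{ij}(\chi^{ij\kappa}v).
\end{equation}
Here $i$ is the denominator of $\kappa$, and $v$ runs through a basis of $N_\kappa(P)$.

\begin{lemma}\label{lem:Blocal}
The $\Gamma^nA$-module $B_n(A)$ is finite, and its construction is local.
\end{lemma}
\begin{proof}
Let $T_n$ be the weight $n$ part of the $W$-algebra generated by the $\bb_i(\alpha)$ with $\alpha\in\Omega_A^1$. It is finite over $\Gamma^nA$, and $T_n\subset B_n(A)\subset p^{-c}T_n$ for some $c$ depending only on $n$. This gives finiteness. Property (F) is clear, and so is (E) on the generic fibre.

Let $A'\to A$ be \'etale, and let $z$ be a $\kk$-point of the open set in (E). The pullback of $B_n(A')$ is a submodule $B'$ of $B_n(A)_z$. Let $\mathfrak a\subset A$ be the ideal of the support of $z$. Then $A'\to A/\mathfrak a^N$ is surjective for all $N$.

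Take a monomial of weight $n$ in components of vectors $\xi_r(\sum a\,\mathrm db)$. Replace the components of all $a$ and $b$ by elements of $A'$ congruent to them modulo $\mathfrak a^N$. The monomial changes by an element of $p^{-c}\mathfrak m_z^{N'}T_{n,z}$, where $N'\to\infty$ as $N\to\infty$. By Krull's theorem, $B'$ is $\mathfrak m_z$-adically closed in $p^{-c}T_{n,z}$. Hence $B'=B_n(A)_z$.
\end{proof}

\begin{lemma}\label{lem:dieudonne}
Let $U=\Spec A/p$ and $i=rp^m$. Then $\xi_r$ induces an isomorphism
\[
  W_{m+1}\Omega^1(U)\cong D_i(B(A)/p).
\]
Under it, $\sV$ is restriction, and $\sF$ is the injection $\underline p$ induced by multiplication by $p$. The Hopf endomorphism $(f^{\otimes n})_n$ acts as $[f^r]$.
\end{lemma}
\begin{proof}
The kernel of the surjection $W_{m+1}\Omega^1_{A/W}\to W_{m+1}\Omega^1(U)$ is generated by the forms $a\,\mathrm db$ with $a$ or $b$ in $W_{m+1}(pA)$. We claim that $\xi_r$ sends it to Witt vectors with components in $pB(A)$. For $A=W[x,y]$ this follows from \eqref{eq:lz}, since the kernel consists of the forms whose coefficients $c$ have components in $pW$. The approximation argument of Lemma~\ref{lem:Blocal} then gives the claim in general. So the map is defined, and it takes restriction to $\sV$.

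Restriction is surjective. By induction on $m$, it is enough to show that its kernel $\operatorname{gr}^m$ maps bijectively onto the primitives of weight $i$ in $B(A)/p$. Put $\Pi=\Omega_A^1+p^{-m}\mathrm dA$. Through $\bb_i$ it is a $\Gamma^iA$-submodule of $B_i(A)$, and it satisfies (E) by the same approximation argument. The sequence
\[
  0\to\Pi/p\to B_i/p\to\bigoplus_{0<b<i}(B_b*B_{i-b})/p
\]
given by the comultiplication is exact. For $W[x,y]$ this follows from \eqref{eq:BP}, because the power sums form a basis of the primitives of $\Lambda/p$. In general it follows from (E).

The kernel of restriction in $W_{m+1}\Omega^1_{A/W}$ is $V^m\Omega^1_A+\mathrm dV^mA$. The ghost map is injective, by \eqref{eq:lz} and \'etale base change. So $\omega\mapsto p^{-m}\omega^{(m)}$ identifies this kernel with $\Pi$. It surjects onto $\operatorname{gr}^m$, which is killed by $p$. Thus the bijection from $\Pi/p$ to the primitives factors through a surjection onto $\operatorname{gr}^m$, which proves the isomorphism.

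Finally $\sF\sV=p$ forces $\sF=\underline p$, which is injective by \cite[I.3.4]{Il2}.
\end{proof}

In particular, the Hopf algebra $B(U)=B(A)/p$ and its module structures depend only on $U$, functorially for \'etale maps.

\section{The direct image of differential forms}
\subsection{The model}
For $X=\Spec A$ as above, define the dg algebra
\[
  \cM=\cM^-\otimes\cM^0\otimes\cM^+,\qquad
  \cM^-=\bigotimes_{i\ge1}\Gamma(A),\quad\cM^0=\BAR B(A),\quad\cM^+=\bigotimes_{i\ge1}\Gamma(\Omega^2_A),
\]
with the following gradings.
\[
\begin{array}{l|ccc}
 &\text{weight}&\text{form degree}&\text{cohomological degree}\\\hline
 \Gamma^b(A)\text{ in the $i$th factor}&n=ib&n-b&n-b\\
 \text{bar words of length }\ell&n&n&n-\ell\\
 \Gamma^b(\Omega^2_A)\text{ in the $i$th factor}&n=ib&n+b&n-b
\end{array}
\]
The first and last rows are sheaves on $X^{(b)}$, which we push forward along $z\mapsto iz$. So the weight $n$ part $\cM_n$ is a bounded complex of $W$-flat coherent sheaves on $X^{(n)}$. It is local by Lemma~\ref{lem:Blocal}, with (F) given by the shuffle quasi-isomorphism.

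For $\Aff^2$, the algebra $B(A)$ is polynomial. So the cohomology of $\cM^0$ is the exterior algebra on its indecomposables, which are flat and supported on the small diagonals. It follows that $\cM_n$ and $\cM_n/p$ are admissible, for every $X$.

There is a multiplicative quasi-isomorphism $\cF\to\cM_\QQ$. For a function $f$, a $1$-form $\alpha$ and a $2$-form $\eta$, it is given by
\[
  \pp_i(f)/i\mapsto f\in\Gamma^1(A),\qquad\pp_i(\alpha)\mapsto[\bb_i(\alpha)],\qquad\pp_i(\eta)\mapsto\eta\in\Gamma^1(\Omega^2_A).
\]
We use it to regard $\theta$ as an isomorphism $\cM_{n,\QQ}\to\cK_{n,\QQ}$.

Now let $S$ be a smooth quasi-projective surface over $\kk$. Its affine open subsets $U$ lift to $W$ \cite{El}, and the $U^{(n)}$ cover $S^{(n)}$. By Lemmas~\ref{lem:Blocal} and~\ref{lem:dieudonne}, the reductions of the complexes above glue to a complex $\cM_n$ on $S^{(n)}$.

\begin{theorem}\label{thm:local}
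For every smooth quasi-projective surface $S$ over $\kk$ there are isomorphisms
\[
  \cM_n\cong\bigoplus_a\RR\pi_*\Omega^a_{\Hilb^nS}\qquad\text{in }\DD^{\mathrm b}_{\mathrm{coh}}(S^{(n)}).
\]
They are local and preserve the form degree.
\end{theorem}

\subsection{Cohomology with supports along a line}
Let $A=W[x,y]$, $A^\circ=A[y^{-1}]$ and $C=\{y=0\}$. Let $\partial\colon\Omega^\bullet_{A^\circ}\to\Ho^1_C(\Omega^\bullet)$ be the quotient map. We write $\FF_C$ for the algebra attached to the generic fibre. Let $B_C\subset\FF_C$ be the image of $B(A^\circ)$ under $\bb_i(\alpha)\mapsto\pp_i(\partial\alpha)$. By \eqref{eq:BP}, we have $B(A^\circ)\cong B(A)\otimes B_C$. Moreover, $B_C$ is a tensor product of copies of $\Lambda$ indexed by bases of the lattices
\[
  N_\kappa^C=N_\kappa(A^\circ)/N_\kappa(A).
\]
Let $\Lambda_C\subset\FF_C$ be the $W$-subalgebra generated by $B_C$, the $\pp_i(f)/i$ with $f\in\Ho^1_C(\cO)$, and the $\pp_i(\eta)$ with $\eta\in\Ho^1_C(\Omega^2)$. It is the tensor product of $B_C$ and two exterior algebras.

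\begin{lemma}\label{lem:model}
The cohomology $\Ho^*_{Y_C}(\cM_n)$ is concentrated in degree $n$. It maps isomorphically onto the weight $n$ part of $\Lambda_C$.
\end{lemma}
\begin{proof}
A tensor product has no local cohomology along $Y_C$ if one of its factors is a module over some $\Gamma^j(A^\circ)$ with $j>0$. For $E=A$ or $E=\Omega^2_A$, put $E^\circ=E[y^{-1}]$ and $E_C=E^\circ/E$. The Koszul resolution
\[
  0\to\Gamma^bE\to\Gamma^bE^\circ\to\Gamma^{b-1}E^\circ\otimes E_C\to\dots\to\textstyle\bigwedge^bE_C\to0
\]
shows that the local cohomology of $\Gamma^bE$ is $\bigwedge^bE_C[-b]$.

Similarly, the augmentation from the two-sided bar complex $\BAR(B(A^\circ),B(A),W)$ to $\BAR B(A)$ is an isomorphism on local cohomology. Its source is quasi-isomorphic to $B_C$, which is supported on $Y_C$. These identifications are multiplicative, and on generators they are $\partial$ up to a sign independent of $i$. The K\"unneth formula finishes the proof.
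\end{proof}

By Lemma~\ref{lem:artin} and Proposition~\ref{prop:zero}, the module $H_C=\bigoplus_n\Ho^n_{Y_C}(\cK_n)$ is also a $W$-submodule of $\FF_C$.

\begin{proposition}\label{prop:lattice}
We have $H_C=\Lambda_C$.
\end{proposition}
\begin{proof}
Let $H'_C\subset\FF'_C$ be the analogous modules for $\Spec A[x^{-1}]$. The subschemes supported on $C$ and meeting the origin form a set of codimension $n+1$. So by \eqref{eq:depth}, the map $H_C\to H'_C$ is injective modulo $p$. Hence
\begin{equation}\label{eq:sat}
  H_C=H'_C\cap\FF_C.
\end{equation}

\emph{Step 1: $H_C$ and $H'_C$ are subalgebras.} Extend the base to $W[\tau]$. Let $M$ be the $n$th cohomology of $\cK_n\otimes W[\tau]$ with supports in the cycles on the curve $y(y-\tau)=0$. These supports have codimension $n$ in the Hilbert scheme over each of $W[\tau]$, $\kk[\tau]$ and $\kk[\tau]/(\tau)$. So $p$ is injective on $M$, and $\tau$ is injective on $M/p$. Therefore $M=M[p^{-1}]\cap M[\tau^{-1}]$.

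Let $\alpha,\beta\in H_C$ have total weight $n$, and let $\beta_\tau$ be the translate of $\beta$ to the line $y=\tau$. The Fock product $\alpha\beta_\tau$ is an element of $M[p^{-1}]$. After inverting $\tau$ the two lines are disjoint. By locality of $\theta$, the element $\alpha\beta_\tau$ then becomes the external product of two integral classes, so it lies in $M[\tau^{-1}]$. Thus it lies in $M$, and setting $\tau=0$ gives $\alpha\beta\in H_C$. The proof for $H'_C$ is the same.

\emph{Step 2: $B_C\subset H_C$.} For $v\in\ZZ^2$ with $v_2<0$, put $g=y^{-v_2}(1-\tau\chi^v)\in A[x^{-1}][\tau]$. It defines a section of the tautological bundle of rank $n$ on the Hilbert scheme. Pull back the Hodge class of the zero section along it. This gives a class defined over $W[\tau]$, with supports in the cycles on $\{g=0\}$.

Over $W_\QQ(\tau)$ the curve $g=0$ is smooth, and this is the class of its Hilbert scheme. The modules in question are torsion free, so Proposition~\ref{prop:zero}(ii) computes the class over $W[\tau]$ as well. Multiply by $(\chi^c)^{\otimes n}$, where $c\in\ZZ^2$ and $c_2\ge0$, and reduce modulo arbitrary powers of $\tau$. We find that all coefficients of
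\begin{equation}\label{eq:E}
  E=\exp\Bigl(\sum_{l\ge1}\tfrac1l\,\pp_l\bigl(\partial(\chi^{lc}\dlog g)\bigr)\Bigr),
  \qquad\dlog g=-v_2\dlog y-\sum_{j\ge1}\tau^j\chi^{jv}v,
\end{equation}
lie in $H'_C$. The sign convention for the class of a curve is immaterial, because by Step~1 we may invert $E$.

Grade by the degree in $\tau$ and by the weight. Splitting $\log E$ along the rays of $\mathbb N^2$ writes $E$ as a product of series, each supported on a single ray. Every factor has coefficients in $H'_C$, by induction on the weight. Indeed, a coefficient of $E$ is a coefficient of one factor plus a sum of products of coefficients of smaller weight.

Let $\kappa\in\QQ^2$ have denominator $i$ and $\kappa_2\le0$. Take any $c$ with $c_2\ge1$, and $v=i(\kappa-c)$. The factor on the ray $l=ij$ is
\[
  \exp\Bigl(-\sum_{j\ge1}\tfrac{\tau^j}{j}\,\pp_{ij}\bigl(\partial(\chi^{ij\kappa}(\kappa-c))\bigr)\Bigr).
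\]
The vectors $\kappa-c$ generate $N_\kappa$. So the analogous series for any vector of $N_\kappa$ has coefficients in $H'_C$. Since $N^C_\kappa=0$ for $\kappa_2>0$, it follows from \eqref{eq:BP} and \eqref{eq:sat} that $B_C\subset H_C$.

\emph{Step 3: $\Lambda_C\subset H_C$.} Take $c=0$ and $g=y-\tau$ in \eqref{eq:E}, and let $a\ge0$. The vector field $x^a\partial/\partial y$ induces a vector field on the Hilbert scheme over $W$. The form $\sum_jx_j^a\mathrm dx_j$ is also defined over $W$, since up to sign it is a coefficient of $\dlog\prod_j(1-x_jt)$. Apply the two derivations of Proposition~\ref{prop:zero}(iii) to $E$, and divide by $E$. We see that the coefficients of
\[
  \tfrac1i\,\pp_i\Bigl(\partial\frac{x^a}{y-\tau}\Bigr)\qquad\text{and}\qquad\pp_i\Bigl(\partial\frac{x^a\,\mathrm dx\wedge\mathrm dy}{y-\tau}\Bigr)
\]
lie in $H_C$. These are the remaining generators of $\Lambda_C$.

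\emph{Step 4: equality.} Let $C'=\{x=0\}$. By symmetry, $\Lambda_{C'}\subset H_{C'}$. The pairing of Proposition~\ref{prop:zero}(i) takes values in $W$ on $H_C\times H_{C'}$, because the punctual Hilbert scheme at the origin is proper over $W$. It therefore suffices to show that the pairing of $\Lambda_C$ with $\Lambda_{C'}$ is perfect in each weight and torus degree. These graded pieces have finite rank.

Under the residue pairing, $\Ho^1_C(\Omega^a)$ and $\Ho^1_{C'}(\Omega^{2-a})$ are graded duals. Since $\langle\pp_i(f)/i,\pp_i(\eta)\rangle=\pm\int f\eta$, the exterior algebras are perfectly paired.

Let $\kappa$ have denominator $i$. The form $i\,v\wedge v'$ is unimodular on $N_\kappa=N_{-\kappa}$. It induces a perfect pairing of $N_\kappa^C$ with $N_{-\kappa}^{C'}$, as one sees case by case.
\begin{itemize}
\item Both lattices vanish unless $\kappa_1\ge0\ge\kappa_2$.
\item If both inequalities are strict, both lattices equal $N_\kappa$.
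\item If exactly one is strict, one lattice is the intersection of $N_\kappa$ with a coordinate axis, and the other is the quotient by it.
\item If $\kappa=0$, they are spanned by $\dlog y$ and $\dlog x$ respectively.
\end{itemize}
Choose dual bases. The corresponding copies of $\Lambda$ are paired by $\langle\mathsf p_j,\mathsf p_j\rangle=\epsilon(-1)^{ij}j$, for a fixed sign $\epsilon$. This is the Hall pairing composed with the automorphism $\mathsf p_j\mapsto\epsilon(-1)^{ij}\mathsf p_j$ of $\Lambda$, so it is perfect.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
\begin{proposition}\label{prop:integral}
For every smooth affine surface $X$ over $W$, the morphism $\theta$ extends uniquely to an isomorphism $\cM_n\to\cK_n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ext}, an extension is unique, and its existence is an \'etale local question at the $\kk$-points of $X^{(n)}$. So we may take $X=\Aff^2_W$. By locality and induction on $n$, the statement holds outside the small diagonal $Y=Y_{n-1}$. By Lemma~\ref{lem:model}, Proposition~\ref{prop:lattice} and translation, $\theta$ identifies the integral local cohomology along $Y_C$ for every line $C=\{y=c\}$ with $c\in W$.

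Choose $e\ge0$ minimal such that $p^e\theta$ extends, and suppose that $e>0$. Write a bar for reduction modulo $p$. The reduction $\varphi\colon\bar\cM_n\to\bar\cK_n$ of $p^e\theta$ is nonzero. It vanishes outside $Y$, and it induces zero on every $\Ho^n_{Y_C}$.

Since $\varphi$ vanishes outside $Y$, it lifts to $\RR\Gamma_Y\bar\cK_n\in\DD^{\ge n-1}$. Its source lies in $\DD^{\le n-1}$. So it comes from a map of modules
\[
  Q=\cH^{n-1}(\bar\cM_n)\longrightarrow J=\Ho^{n-1}_Y(\bar\cK_n),
\]
with image $I\ne0$. By \eqref{eq:depth}, $J$ has no nonzero section supported on a proper closed subset of the irreducible surface $\bar Y$. So $I$ has support $\bar Y$. As $Y_C$ meets $\bar Y$ in a curve, $\Ho^1_{Y_C}(I)\ne0$ for every line $C$ as above.

The module $J/I$ has countable dimension over $\kk$, so it has countably many associated points. The sets $\bar Y_C$ are disjoint for different values of $\bar c$, and $\kk$ is uncountable. We can thus choose $C$ with $\Ho^0_{Y_C}(J/I)=0$. Then $\Ho^n_{Y_C}(\varphi)$ factors as
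\[
  \Ho^n_{Y_C}(\bar\cM_n)\twoheadrightarrow\Ho^1_{Y_C}(Q)\twoheadrightarrow\Ho^1_{Y_C}(I)
  \hookrightarrow\Ho^1_{Y_C}(J)\hookrightarrow\Ho^n_{Y_C\cap Y}(\bar\cK_n)\hookrightarrow\Ho^n_{Y_C}(\bar\cK_n).
\]
The two surjections follow from Lemma~\ref{lem:artin}(i). The first injection follows from the choice of $C$. The second holds because the cone of $J[1-n]\to\RR\Gamma_Y\bar\cK_n$ lies in $\DD^{\ge n}$. The third follows from \eqref{eq:depth} on the complement of $Y$. So $\Ho^n_{Y_C}(\varphi)\ne0$, a contradiction.

Hence $\theta$ extends. Its cone is a bounded coherent complex with no local cohomology along any of the $Y_C$, so its support misses them. They cover the $\kk$-points of $Y$, so the cone is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lift an affine open $U\subset S$, and reduce the isomorphism of Proposition~\ref{prop:integral} modulo $p$. An \'etale map between the special fibres of two smooth affine $W$-schemes lifts to an \'etale map, after replacing the source by an \'etale neighbourhood of its special fibre \cite{El}. As $\theta$ is local, the reduced isomorphism is therefore local and independent of the lift. The isomorphisms on the various $U^{(n)}$ glue by Lemma~\ref{lem:ext}.
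\end{proof}

\section{Consequences for Hilbert schemes of projective surfaces}
From now on $S$ is projective over $\kk$.

\subsection{Twisted Hodge numbers}
By Theorem~\ref{thm:local}, the product on $\cM$ makes
\[
  \mathbb H(L)=\bigoplus_{n,a,q}\Ho^q(\Hilb^nS,\Omega^a\otimes L_n)=\bigoplus_n\Ho^*(S^{(n)},\cM_n\otimes L^{(n)})
\]
into an algebra graded by weight. We call $(a-n,q-n)$ the \emph{centred bidegree}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the K\"unneth formula, $\mathbb H(L)$ is the tensor product of the contributions of the factors of $\cM$. Fix a bound on the weight. Choose a finite affine cover $\{U_j\}$ trivialising $L$, such that the $U_j^{(n)}$ cover $S^{(n)}$ for all $n$ up to the bound. Let $U_\bullet$ be the \v Cech nerve of $\bigsqcup U_j\to S$.

Each term $G$ of a factor of $\cM_n\otimes L^{(n)}$ is functorial for \'etale maps of surfaces. So the direct images of the corresponding sheaves on the affine schemes $U_\bullet^{(n)}$ form a cosimplicial sheaf under $G$. It is a resolution of $G$, because over $U_j$ the nerve has an extra degeneracy. Hence its global sections compute the cohomology of $G$.

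For the $i$th factor of $\cM^-$ or $\cM^+$, we obtain $\Gamma$ of the \v Cech complex of $N=L^{\otimes i}$ or $N=\omega_S\otimes L^{\otimes i}$, respectively. By the duals of the d\'ecalage isomorphisms \cite[I.4.3.2]{Il1}, the cohomology algebra is
\begin{equation}\label{eq:decalage}
  \Gamma\bigl(\Ho^0(S,N)\bigr)\otimes\textstyle\bigwedge\bigl(\Ho^1(S,N)\bigr)\otimes\Sym\bigl(\Ho^2(S,N)\bigr).
\end{equation}
This gives the factors with $a=0$ and $a=2$.

For $\cM^0$, Lemma~\ref{lem:dieudonne} shows that we obtain $\BAR\sH(N^\bullet)$, where $N_i^\bullet$ is the \v Cech complex of $\cD_i(L)$. On sheaves, $\sF$ is injective and $\sV$ is surjective. So $\sF$ is injective on $\Ho^0$, and $\sV$ is surjective on $\Ho^2$. Proposition~\ref{prop:hopf}, with $y$ in place of $s$ and $xyt$ in place of $t$, gives the factors with $a=1$.
\end{proof}

The proof also locates generators of the algebra.

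\begin{lemma}\label{lem:generators}
The algebra $\mathbb H(L)$ is generated by
\begin{enumerate}
\item[(i)] the spaces $\Gamma^b\Ho^0(S,L^{\otimes i})=\Ho^0(S^{(b)},(L^{\otimes i})^{(b)})$ coming from $\cM^-$, of centred bidegree $(-b,-b)$;
\item[(ii)] elements of centred bidegree $(-1,0)$, $(-1,1)$, $(0,-1)$, $(0,0)$ or $(0,1)$;
\item[(iii)] elements whose centred bidegree has positive first entry.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:enriques}
For a supersingular Enriques surface in characteristic $2$, Theorem~\ref{thm:C} gives $\hh^0(\Hilb^nS,\Omega^2)=1$, whereas a larger value is stated in \cite{Sr}. The argument there identifies forms on $\Hilb^nS$ with invariant forms on $S^n$. However, for a nonzero $1$-form $\alpha$, the invariant form $\alpha\boxtimes\alpha$ has a pole on $\Hilb^2S$. To see this, restrict it to the symmetric square of a general curve with local coordinate $x$. In characteristic $2$ we have $\mathrm dx_1\wedge\mathrm dx_2=\dlog(x_1+x_2)\wedge\mathrm d(x_1x_2)$.
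\end{remark}

\subsection{Degeneration}
Let $\cC_n=\RR\pi_*\mathbf L\Delta^*\Delta_*\cO_{\Hilb^nS}$. The truncations $\tau_{\le-a}$ on the Hilbert scheme induce a filtration $F^a\cC_n$, with graded pieces $\cK_n^a[a]$. After twisting by $L^{(n)}$, this gives the spectral sequence of Theorem~\ref{thm:D}. For $r\ge2$, its differential $d_r$ changes $(a,q)$ by $(r-1,r)$.

We use that Hochschild homology is a symmetric monoidal functor of dg categories equipped with an endofunctor \cite{HSS}. It agrees with the geometric definition \cite{Ke} and satisfies \'etale base change \cite{WG}. Consequently, a Fourier--Mukai functor relative to $S^{(n)}$ induces a morphism of Hochschild complexes in $\DD(S^{(n)})$, compatibly with \'etale base change.

\begin{lemma}\label{lem:product}
In $\mathbb H(L)$, a product of permanent cycles is a permanent cycle.
\end{lemma}
\begin{proof}
Take as kernel the structure sheaf of the closure of the graph of the union map $\Hilb^bS\times\Hilb^{n-b}S\dashrightarrow\Hilb^nS$. It induces a morphism $\cC_b*\cC_{n-b}\to\cC_n$. By Lemma~\ref{lem:ext}, this morphism lifts uniquely to the steps of the filtrations. On graded pieces it gives $\mu\colon\cK_b*\cK_{n-b}\to\cK_n$. It suffices to show that $\mu$ equals the product coming from $\cM$.

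Let $\rho$ be the addition map, and put $G=\cK_b\boxtimes\cK_{n-b}$. By adjunction, both products are morphisms $G\to\rho^!\cK_n$. On the open set of pairs of disjoint cycles, $\rho$ is \'etale, and both are the isomorphism given by (E) and (F). So their difference factors through $\RR\Gamma_Z\rho^!\cK_n$, where $Z$ is the complement of that open set.

The map $\rho$ sends $Z\cap\operatorname{supp}\cH^q(G)$ into $Y_{q+1}$. As $\rho$ is finite, $\rho^!$ is left exact. So by \eqref{eq:depth}, the local cohomology of $\rho^!\cK_n$ along this set lies in $\DD^{\ge q+1}$. Hence $\operatorname{Hom}(G,\RR\Gamma_Z\rho^!\cK_n)=0$.
\end{proof}

\begin{lemma}\label{lem:divided}
Every generator in Lemma~\ref{lem:generators}(i) is a permanent cycle up to products of classes of smaller weight.
\end{lemma}
\begin{proof}
Put $n=ib$ and $T=S^{(b)}$. Let $\nu\colon T\to S^{(n)}$ be the map $z\mapsto iz$, with image $Y\subset Y_{n-b}$. Let $\sigma$ be the cyclic shift of $T^i$.

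\emph{A trace map.} For a lift $X$ of an affine open of $S$, take the closure of the reduced generic fibre in $\Hilb^nX\times_{X^{(n)}}(X^{(b)})^i$. This $W$-flat subscheme is compatible with \'etale maps. So its special fibres glue to a $\sigma$-stable subscheme of $\Hilb^nS\times_{S^{(n)}}T^i$. Let $\cP$ be its structure sheaf, which we also view as a coherent sheaf on $\Hilb^nS$. As a kernel, it induces a morphism
\[
  c\colon\cC_\sigma\to\cC_n,
\]
where $\cC_\sigma$ is the direct image of the Hochschild complex of the pair $(T^i,\sigma)$.

We have $\cC_\sigma\in\DD^{\le0}$, it is supported on $Y$, and $\cH^0(\cC_\sigma)=\nu_*\cO_T$. By cyclic invariance of traces, the cohomology of $\cC_\sigma\otimes L^{(n)}$ is $\HH_*(T,N)$, where $N=(L^{\otimes i})^{(b)}$. This surjects onto $\Ho^0(T,N)$, since $\cO_T$ splits off the Hochschild complex of $T$.

By \eqref{eq:depth}, $\RR\Gamma_Y(\cC_n/F^{n-b}\cC_n)$ lies in $\DD^{\ge1}$. So $c$ lifts to $F^{n-b}\cC_n$. Project to $\cK^{n-b}_n[n-b]$, and then to its summand $\nu_*\cO_T$ coming from $\cM^-$. This defines an endomorphism $\varepsilon$ of $\nu_*\cO_T$. All other summands of $\cM_n$ of form degree $n-b$ are $*$-products of complexes of smaller weight. So the lemma follows if $\varepsilon$ is bijective. As $Y$ is projective and $\nu_*\cO_T$ has no sections with smaller support, it suffices to prove that $\varepsilon$ is injective at each generic point $\eta$ of $Y$.

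At $\eta$, the sheaves $\cH^a(\cK^a_n)$ vanish for $a>n-b$. Also $\cH^{n-b}(\cK^{n-b}_n)_\eta=(\nu_*\cO_T)_\eta$. Indeed, only $\cM^-$ has cohomology sheaves whose degree equals their form degree, and only the partition $(i^b)$ contributes at $\eta$. So it is enough to show that $\cH^0(c)$ is injective at $\eta$.

\emph{Injectivity.} Let $f$ be a local function on $T$, and let $\tilde f$ be an extension from the diagonal to $T^i$. Then $\cH^0(c)(f)$ is the trace class of the endomorphism $\tilde f\sigma$ of $\cP$. Let $z=z_1+\dots+z_b$ be a geometric generic point of $T$ over $\eta$, and extend scalars to its field of definition.

Let $Z_0\subset\Hilb^i\Aff^2_W$ be the flat closure of the reduced punctual Hilbert scheme at the origin of the generic fibre. Using \'etale coordinates at the $z_j$, the product of $b$ copies of its reduction gives a proper subscheme $Z\subset\Hilb^nS$ supported over $iz$. The functor $\RR\Gamma(\cO_Z\otimes^{\mathbf L}-)$ sends our class to the supertrace of $\tilde f\sigma$ on $\RR\Gamma(\cO_Z\otimes^{\mathbf L}\cP)$.

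This complex decomposes over the finitely many points of $T^i$ above $iz$. Only the fixed point $(z,\dots,z)$ contributes to the supertrace. Its maximal ideal is $\sigma$-stable and acts nilpotently on cohomology. So the supertrace is $f(z)$ times that of $\sigma$ on this summand.

By (E) and (F), the summand is the $b$th tensor power of the reduction of the perfect complex $\RR\Gamma(\cO_{Z_0}\otimes^{\mathbf L}\cP)$, formed on $\Hilb^i\Aff^2_W$ with $b=1$. On the generic fibre, this $\cP$ is the Procesi bundle. By Haiman \cite{Ha}, its restriction to the punctual Hilbert scheme has no higher cohomology, and its sections form the sign twist of the permutation representation of $\mathfrak S_i$ on parking functions. An $i$-cycle fixes exactly one parking function. So the supertrace is $\pm f(z)$, which is nonzero if $f\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We use induction on $n$, for all $L$ at once. By Lemmas~\ref{lem:product} and~\ref{lem:divided}, products of classes of smaller weight and generators of type (i) are permanent cycles. Suppose that $r\ge2$ is minimal such that $d_r\ne0$ in weight $n$, for some $L$.

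The spectral sequences are multiplicative for the cup product on $\Hilb^nS$. No differential hits $\Ho^{2n}(\Omega^{2n})$, because $\Omega^{2n}[2n]$ splits off the Hochschild complex. This splitting is Grothendieck dual to that of $\cO$; compare \cite{AV}. So the Serre duality pairing of $\mathbb H(L)$ with $\mathbb H(L^\vee)$ satisfies
\[
  \langle d_r\alpha,\beta\rangle=\pm\langle\alpha,d_r\beta\rangle.
\]
This form is nonzero, and it vanishes when either argument is a permanent cycle. Hence it is nonzero on two generators of types (ii) or (iii) in Lemma~\ref{lem:generators}.

Their centred bidegrees add up to $(1-r,-r)$. Since $1-r\le-1$, one of them has first entry $-1$, and the other has first entry $-1$ or $0$. Their second entries are then at least $0$ and at least $-1$, respectively. This contradicts $-r\le-2$.
\end{proof}

\subsection{Hochschild--Serre cohomology and deformations}
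\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Hilbert--Chow morphism is crepant in every characteristic \cite[Theorem~7.4.6]{BK}, so $\omega_{\Hilb^nS}=(\omega_S)_n$. Put $L=\omega_S^{\otimes k-1}$. Grothendieck duality and Theorem~\ref{thm:D} give
\[
  \dim\HS^j_k(\Hilb^nS)=\sum_{q-a-2(k-1)n=j}\hh^q(\Hilb^nS,\Omega^a\otimes L_n).
\]
The case $n=1$ expresses the Hochschild--Serre cohomology of $S$ in the same way. Now substitute $(s^{-1},s,s^{-2(k-1)}t)$ for $(x,y,t)$ in Theorem~\ref{thm:C}. Write $e_i^q(L)=\hh^q(S,\Omega^1_S\otimes L^{\otimes i})+\delta_i^q(L)$. The factors not involving $\delta$ multiply to $\mathbb E_k(s,t)$, and the others give the stated product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The correction factor is congruent to $1$ modulo $t^p$. For $k=0$ it is also congruent to $1$ modulo $s^{2p-1}$, and $\mathbb E_0$ has no negative powers of $s$. Sharpness is shown in Section~\ref{sec:k3}.

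For (ii), take $L=\omega_S^\vee$ and the coefficient of $x^{2n-1}yt^n$ in Theorem~\ref{thm:C}. For the factor indexed by $(i,a)$, twice the weight exceeds the form degree by $i+1-a$. So only $(i,a)=(1,2)$, $(1,1)$ and $(2,2)$ can occur. They contribute $\Ho^*(\cO_S)$, $\Ho^*(\mathrm T_S)$ and $\Ho^*(\omega_S^\vee)[-1]$. Exactly one class from the last two spaces is used, which gives the formula.
\end{proof}

\section{Examples}\label{sec:examples}
Two relations reduce the computation of the $\delta_i^q$ to a single cohomological degree.

\begin{lemma}\label{lem:relations}
We have $\delta_i^q(L)=\delta_i^{2-q}(L^\vee)$ and $\delta_i^1(L)=\delta_i^0(L)+\delta_i^2(L)$.
\end{lemma}
\begin{proof}
The exponents in Theorem~\ref{thm:C} are determined by the product. So the first relation follows from Serre duality on the Hilbert schemes.

Let $F$ be the absolute Frobenius. By \cite[I.3.9]{Il2}, the kernel of $\cD_i(L)\to\cD_{i/p}(L)$ is an extension of $(F^m_*\cO_S/\cO_S)\otimes L^{\otimes r}$ by $(F^m_*\Omega^1_S/B_m\Omega_S^1)\otimes L^{\otimes r}$. Both $B_m\Omega_S^1$ and $F^m_*\cO_S/\cO_S$ are filtered with quotients $F^j_*B_1\Omega_S^1$ for $0\le j<m$. So this kernel has Euler characteristic $\chi(\Omega_S^1\otimes L^{\otimes i})$, which is the second relation.
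\end{proof}

\subsection{The projective plane and Hirzebruch surfaces}
Let $S$ be toric and $L=\cO(\sum a_\rho D_\rho)$, where $\rho$ runs through the primitive ray generators. Put $\Theta=\{\kappa:\langle\kappa,\rho\rangle\ge-a_\rho\text{ for all }\rho\}$. Call $\rho$ \emph{active} at $\kappa\in r\Theta$ if $\langle\kappa,\rho\rangle=-ra_\rho$. Applying \eqref{eq:lz} over $\kk$ on the toric charts gives
\[
  \Ho^0(S,\cD_{rp^m}(L))=\bigoplus_{\kappa\in r\Theta\cap p^{-m}\ZZ^2}\ \bigcap_{\rho\text{ active}}(N_\kappa\cap\rho^\perp)\otimes W_{m+1-u}(\kk),
\]
where the intersection is taken in $N_\kappa\otimes W_{m+1-u}(\kk)$. For $i=rp^m$, the space $\Ho^0(S,\Omega^1_S\otimes L^{\otimes i})$ is a sum over the same points $\kappa$, with summands $\bigcap_\rho(\ZZ^2\cap\rho^\perp)\otimes\kk$.

A point with no active ray contributes $2$ to both $e_i^0(L)$ and $\hh^0(\Omega_S^1\otimes L^{\otimes i})$. A point with one active ray contributes $1$ to both. A point with two adjacent active rays contributes $0$ to both.

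On $\mathbb P^2$ any two rays are adjacent. By Lemma~\ref{lem:relations}, all $\delta_i^q$ vanish. So \eqref{eq:bfk} holds for $\mathbb P^2$, for all $n$, $k$ and $p$.

Now let $p$ be odd. Let $S=\mathbb F_p$ be the Hirzebruch surface with rays $(1,0)$, $(0,1)$, $(-1,p)$, $(0,-1)$, and let $L=\omega_S^\vee$. Then $\Theta$ is the triangle with vertices $(-1,1)$, $(p+1,1)$ and $(-1,-2/p)$. The only point not covered by the cases above is $\kappa=r(-1,-2/p)$. It occurs when $p\mid i$, and its active rays are $(1,0)$ and $(-1,p)$.

At this point $N_\kappa=\ZZ\oplus p^{-1}\ZZ$ is the direct sum of its two sublattices $\ZZ(0,1/p)$ and $\ZZ(1,1/p)$. So the contribution to $e_i^0$ is $0$. In $\ZZ^2$ the two sublattices are $\ZZ(0,1)$ and $\ZZ(p,1)$, which agree modulo $p$. So the contribution to $\hh^0$ is $1$. The polygon of $\omega_S$ is empty, and Lemma~\ref{lem:relations} gives
\[
  (\delta_i^0,\delta_i^1,\delta_i^2)=(-1,-1,0)\qquad\text{for }p\mid i.
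\]
Thus $\HH^{2p-1}(\Hilb^p\mathbb F_p)$ and $\HH^{2p}(\Hilb^p\mathbb F_p)$ each have dimension one less than \eqref{eq:bfk} predicts.

\subsection{K3 surfaces}\label{sec:k3}
Let $S$ be a K3 surface, so that $\hh^0(\Omega_S^1)=\hh^2(\Omega_S^1)=0$. By right exactness of $\Ho^2$,
\[
  \Ho^2(S,W_{m+1}\Omega^1)=\Ho^2(S,W\Omega^1)\big/\bigl(V^{m+1}\Ho^2(S,W\Omega^1)+\mathrm dV^{m+1}\Ho^2(S,W\cO)\bigr).
\]
We use the computation in \cite[II.7.2]{Il2}. If $S$ has finite height, then $\Ho^2(S,W\Omega^1)=0$. So all $\delta_i^q(\cO_S)$ vanish, and \eqref{eq:bfk} holds for all $n$.

Suppose that $S$ is supersingular with Artin invariant $\sigma_0$. Then $\Ho^2(S,W\cO)=\kk[[V]]$, and $\mathrm d$ maps it onto $\Ho^2(S,W\Omega^1)$ with kernel spanned by $1,V,\dots,V^{\sigma_0-1}$. As $V\mathrm d=p\,\mathrm dV$, the operator $V$ kills $\Ho^2(S,W\Omega^1)$. So the quotient above has length $\max(0,m+1-\sigma_0)$. Hence $(\delta_i^0,\delta_i^1,\delta_i^2)=(1,2,1)$ if $p^{\sigma_0}\mid i$, and these numbers vanish otherwise. Theorem~\ref{thm:A} gives
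\[
  \sum_{n,j}\dim\HH^j(\Hilb^nS)\,s^jt^n=\mathbb E_0(s,t)\prod_{p^{\sigma_0}\mid i}\frac{(1+s^{2i-1}t^i)(1+s^{2i+1}t^i)}{(1-s^{2i}t^i)^2}.
\]
The series $\mathbb E_0$ is the same for all K3 surfaces, and it contains only even powers of $s$. K3 surfaces with $\sigma_0=1$ exist in every characteristic, and for them $\dim\HH^{2p-1}(\Hilb^pS)=1$. This proves that both bounds in Corollary~\ref{cor:B}(i) are sharp. It also shows that the bigraded vector space $\HS_\bullet(S)$ does not determine $\HH^*(\Hilb^pS)$.

\end{document}
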